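\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,right=2cm,top=2.45cm,bottom=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{\bfseries Large deviations for random polytopes in a polytope:\\ two speeds and an explicit lower tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

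\begin{abstract}
Let $P_n$ be the convex hull of $n$ independent uniform random points in an arbitrary polytope $P\subset\RR^d$, $d\ge3$. We determine the logarithmic asymptotics of the lower tail of every face number of $P_n$ and of its missed volume, on all scales between the standard deviation and the mean. A deficit by a fixed proportion $\theta$ has probability $n^{-J_P(\theta)+o(1)}$, where $J_P$ is explicit and depends on the numbers of flags at the individual vertices of $P$. Gaussian behaviour of the lower tail ends at deviations of order $(\log n)^{(d-1)^2/(2d-3)}$. The upper tail of the number of vertices has the different speed $(\log n)^{d-1}$, and its rate function is the total number of flags of $P$ times a function depending only on $d$. The main geometric ingredient is a sharp covering inequality for the flags at a vertex of a polytope.

\smallskip\noindent
\textbf{MSC 2020.} Primary: 52A22, 60D05, 60F10; Secondary: 52B05, 52C17.
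\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $P\subset\RR^d$ be a polytope of volume one, and let $P_n$ be the convex hull of $n$ independent uniform random points in $P$. The study of this model goes back to R\'enyi and Sulanke \cite{RS}. Throughout, $W_n$ denotes any one of the random variables
\[
f_0(P_n),\ \ldots,\ f_{d-1}(P_n),\qquad n\vol(P\setminus P_n),
\]
where $f_j$ is the number of $j$-dimensional faces. We put $e_n:=\EE W_n$ and $\sigma_n^2:=\var W_n$.

The typical behaviour of $W_n$ is governed by the number $T=T(P)$ of \emph{flags} of $P$, that is, of chains of faces $F_0\subset\dots\subset F_{d-1}$ with $\dim F_j=j$. B\'ar\'any and Buchta \cite{BB} proved that
\begin{equation}\label{eq:BB}
\EE f_0(P_n)\sim m_d\,T\,(\log n)^{d-1},\qquad m_d:=\frac{1}{(d+1)^{d-1}(d-1)!}.
\end{equation}
By their work, by Reitzner \cite{Re} for the other face numbers, and by B\'ar\'any and Reitzner \cite{BR1} for the variance,
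\begin{equation}\label{eq:order}
e_n\asymp\sigma_n^2\asymp(\log n)^{d-1}.
\end{equation}
Central limit theorems were obtained in \cite{BR2}, and exact variance asymptotics for simple polytopes by Calka and Yukich \cite{CY}. Optimal Berry--Esseen bounds in the plane are given in \cite{GRT,Th}.

Much less is known about rare events. Concentration inequalities are due to Vu \cite{Vu} and Brunel \cite{Br}. When the container is a ball, there are large deviation bounds \cite{CS} and moderate deviation principles \cite{GrT}. The starting point of this paper is the work of Besau and Th\"ale \cite{BT} on the random convex chain, which models one corner of a polygon. From a hypergeometric generating function they derived a large deviation principle for its number of vertices, with speed $\log n$ and an explicit rate function. They also recovered the Gaussian moderate deviations, on all smaller scales, that Gusakova and Th\"ale \cite{GT} had approached through the real-rootedness of the generating polynomial. These methods are planar. To our knowledge, no large deviation principle has been obtained for a polytopal container in dimension $d\ge3$.

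The results above suggest a large deviation principle with speed $(\log n)^{d-1}$ and a rate proportional to $T$. We prove this for the upper tail of the number of vertices. For the lower tail this speed is wrong, and for the following reason. With probability of order $n^{-s}$, some sample point lies within distance $n^{-(1+s)/d}$ of a given vertex of $P$. This single point hides a positive proportion of the points that would otherwise be vertices of $P_n$. Its logarithmic cost is $s\log n$, which is of order $e_n$ in the plane but is much smaller for $d\ge3$. The problem is then to find the cheapest arrangement of such points, and to show that no other mechanism does better.

\subsection{Overview of main results}

From now on $d\ge3$, and $P$ need not be simple. For a vertex $v$ of $P$, let $T_v$ be the number of flags with $F_0=\{v\}$, and let $T_*:=\max_vT_v$. For $s\ge0$ and $\theta\in[0,1]$ define
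\begin{align}
\psi(s)&:=\sum_{k=0}^d(-1)^k\binom dk\Big(1-\frac{k(1+s)}{d}\Big)_+^{d-1},\label{eq:psi}\\
J_P(\theta)&:=\min\Big\{\sum_vs_v:\ s_v\ge0,\ \sum_vT_v\,\psi(s_v)\ge\theta\,T\Big\},\label{eq:J}
\end{align}
where the sums over $v$ run through the vertices of $P$. Our results are as follows.

\begin{itemize}
\item[(i)] One formula describes the lower tail on all scales. If $t_n/\sigma_n\to\infty$ and $\limsup t_n/e_n<1$, then
\[
-\log\PP(W_n\le e_n-t_n)\sim\min_{0\le u\le t_n}\Big\{\frac{(t_n-u)^2}{2\sigma_n^2}+J_P\Big(\frac{u}{e_n}\Big)\log n\Big\},
\]
see Theorem \ref{thm:lower}.

\item[(ii)] In particular, for every $\theta\in(0,1)$,
\[
\PP\big(W_n\le(1-\theta)\,\EE W_n\big)=n^{-J_P(\theta)+o(1)},
\]
with the same exponent for all face numbers and for the missed volume. The lower tail is Gaussian for deviations of smaller order than $(\log n)^{(d-1)^2/(2d-3)}$, and is not Gaussian for deviations of larger order, see Corollary \ref{cor:regimes}.

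\item[(iii)] There is a finite convex function $I_d$, depending only on $d$ and positive on $(1,\infty)$, such that
\[
\PP\big(f_0(P_n)\ge x\,\EE f_0(P_n)\big)=\exp\big(-(T\,I_d(x)+o(1))(\log n)^{d-1}\big),
\]
see Theorem \ref{thm:upper}. Thus $f_0(P_n)$ satisfies two non-trivial large deviation principles with different speeds, see Corollary \ref{cor:LDP}.

\item[(iv)] For all large $n$, the distribution of $f_0(P_n)$ is not log-concave, see Corollary \ref{cor:PF}. The real-rootedness found in \cite{GT} therefore fails in every polytope of dimension at least three.
\end{itemize}

The lower tail detects more of the combinatorics of $P$ than the leading term of the mean does. In $\RR^3$, the cube and the octahedron both have $48$ flags, so they agree in \eqref{eq:BB} and in (iii). But for $\theta\le1/32$,
\[
J_{\mathrm{cube}}(\theta)=\sqrt{8\theta},\qquad J_{\mathrm{octahedron}}(\theta)=\sqrt{6\theta}.
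\]
We do not obtain a closed form for $I_d$, and we treat the upper tail only for $f_0$.

The explicit form of $J_P$ comes from a covering inequality, Theorem \ref{thm:cover}. It says that at each vertex of $P$, one centrally placed point hides at least as much as any collection of points of the same total cost. Our localisation of the convex hull builds on established ideas: Macbeath regions \cite{BL}, the decomposition into flag simplices \cite{BB}, logarithmic coordinates \cite{Ba,CY} and dependency graphs \cite{BR2}. The competition in (i) between a Gaussian term and a few exceptional points parallels Nagaev's theorem \cite{Na} for independent summands with stretched exponential tails.

\medskip

Section \ref{sec:cover} proves the covering inequality and Section \ref{sec:local} develops the localisation. The probabilistic results are derived in Section \ref{sec:appl}.

\section{Shadows and a covering inequality}\label{sec:cover}

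\subsection{The rate function}

For $a\in[0,\infty)^d$ write $|a|:=a_1+\dots+a_d$. Let $\Sigma:=\{b\in[0,\infty)^d:|b|=1\}$. If $|a|\ge1$, we put
\[
\Sigma(a):=\{b\in\Sigma:b_i\le a_i\text{ for all }i\}=\Sigma\cap\big(a-(|a|-1)\Sigma\big).
\]
By inclusion--exclusion, $\psi(s)$ is the proportion of $\Sigma$ occupied by $\Sigma(a)$ when all $a_i$ equal $(1+s)/d$. Hence $\psi$ is continuous, increases strictly from $0$ to $1$ on $[0,d-1]$, and equals $1$ afterwards. Moreover $\psi(s)\le s^{d-1}$, with equality for $s\le1/(d-1)$, because then $a-s\Sigma\subset\Sigma$. Define
\[
\Phi(\gamma):=\max\Big\{\sum_v\frac{T_v}{T}\psi(s_v):\ s_v\ge0,\ \sum_vs_v\le\gamma\Big\},\qquad\gamma\ge0.
\]

\begin{lemma}[Properties of the rate function]\label{lem:J}
The function $J_P$ is continuous and strictly increasing, $J_P(1)=(d-1)f_0(P)$, and
\[
J_P(\theta)=(\theta T/T_*)^{1/(d-1)}\qquad\text{whenever }\ \theta T/T_*\le(d-1)^{-(d-1)}.
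\]
\end{lemma}
\begin{proof}
The function $\Phi$ is continuous and increases strictly from $0$ to $1$ on $[0,(d-1)f_0(P)]$, and $J_P$ is its inverse. Also $\Phi(\gamma)\le(T_*/T)\gamma^{d-1}$, with equality for $\gamma\le1/(d-1)$.
\end{proof}

\subsection{The covering inequality}

We begin with the simplex. Merging homothets that meet is a classical device in covering problems, see \cite{ABG} for related results. Here we combine it with the Brunn--Minkowski inequality.

\begin{lemma}[Covering a simplex]\label{lem:simplex}
The union $\Sigma(a^1)\cup\dots\cup\Sigma(a^k)$ occupies at most the proportion $\psi\big(\sum_i(|a^i|-1)\big)$ of $\Sigma$.
\end{lemma}
\begin{proof}
Let $g(a)$ be the proportion occupied by $\Sigma(a)$. The inclusion $(1-t)\Sigma(a)+t\Sigma(a')\subset\Sigma((1-t)a+ta')$ and the Brunn--Minkowski inequality show that $g^{1/(d-1)}$ is concave. It is also symmetric in the coordinates. So $g$ is non-decreasing along the segment from $a$ to $\bar a:=(|a|/d,\dots,|a|/d)$. This proves the case $k=1$.

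For $k\ge2$, move all $a^i$ simultaneously along their segments. At the end all the sets contain the barycentre of $\Sigma$, so there is a first moment at which two of them meet, say $\Sigma(a)$ and $\Sigma(a')$. Before that moment the sets are disjoint, so the volume of their union has not decreased. The coordinatewise minimum satisfies $|a\wedge a'|\ge1$, and therefore the coordinatewise maximum satisfies
\[
|a\vee a'|-1\le(|a|-1)+(|a'|-1).
\]
Replace the two sets by $\Sigma(a\vee a')$, which contains both, and use induction on $k$.
\end{proof}

For a flag $\ff=(F_0,\dots,F_{d-1})$ put $F_d:=P$, and for a facet $G$ of $P$ let
\[
j(\ff,G):=\min\{j:F_j\not\subset G\}.
\]
Let $\mathfrak F_v$ be the set of flags with $F_0=\{v\}$, and let $\Delta:=\{\beta\in\Sigma:\beta_1\le\dots\le\beta_d\}$. A \emph{source} at $v$ is a pair $(\ff,\alpha)$ with $\ff\in\mathfrak F_v$, $0\le\alpha_1\le\dots\le\alpha_d$ and $|\alpha|\ge1$. Its \emph{cost} is $|\alpha|-1$, and its \emph{shadow} is
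\[
\big\{(\ff',\beta)\in\mathfrak F_v\times\Delta:\ \beta_{j(\ff',G)}\le\alpha_{j(\ff,G)}\text{ for all facets }G\ni v\big\}.
\]

\begin{theorem}[Covering inequality]\label{thm:cover}
The shadows of finitely many sources at $v$ with total cost $s$ occupy at most the proportion $\psi(s)$ of $\mathfrak F_v\times\Delta$. Equality holds for a single source with $\alpha_1=\dots=\alpha_d$.
\end{theorem}

The proof covers $\mathfrak F_v\times\Delta$ evenly by copies of $\Sigma$. The construction is modelled on Gr\"unbaum's theorem that the boundary complex of a polytope refines that of a simplex \cite[Section 11.1]{Gr}.

\begin{proof}
If all $\alpha_j$ equal $(1+s)/d$, the shadow is $\{\beta_d\le(1+s)/d\}$, which gives the equality case. For the inequality, write $F\vee F'$ for the smallest face containing $F$ and $F'$. Given a flag $\fe=(E_0,\dots,E_{d-1})\in\mathfrak F_v$ and a face $F\ni v$, define
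\[
\chi_\fe(F):=\{i\in\{1,\dots,d\}:E_i\subset F\vee E_{i-1}\}.
\]
This set increases with $F$. The chain $F=F\vee E_0\subset\dots\subset F\vee E_d=P$ has at most $d-\dim F$ strict inclusions, so
\begin{equation}\label{eq:chi}
\#\chi_\fe(F)\ge\dim F.
\end{equation}

\emph{Step 1.} For $1\le j\le d-1$, let $r_j$ be the involution of $\mathfrak F_v$ that replaces the $j$-face of a flag by the only other face strictly between its two neighbours. We claim that for each permutation $\pi$ of $\{1,\dots,d\}$ there is a product $\omega_\pi$ of these involutions, depending only on $\pi$, such that for every $\fe$ the flag $\ff'=\omega_\pi(\fe)$ satisfies
\begin{equation}\label{eq:word}
\chi_\fe(F'_j)=\{\pi(1),\dots,\pi(j)\},\qquad0\le j\le d.
\end{equation}
We prove this for all upper intervals of the face lattice, by induction on their rank. Rank one is trivial, and we keep the notation $d$ for the rank.

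Let $\pi(k)=1$, and let $\pi'$ be the list obtained from $\pi$ by deleting the entry $1$. Observe that $1\in\chi_\fe(F)$ if and only if $E_1\subset F$, and that $\chi_\fe(F)\setminus\{1\}=\chi_\fe(F\vee E_1)\setminus\{1\}$. Apply the induction hypothesis to the interval $[E_1,P]$. It gives a product of $r_2,\dots,r_{d-1}$, depending only on $\pi'$, that maps $\fe$ to a flag $\fe'$ with $E_1'=E_1$ for which $\chi_\fe(E'_{j+1})\setminus\{1\}$ consists of the first $j$ entries of $\pi'$.

Now apply $r_1,\dots,r_{k-1}$ to $\fe'$, in this order, and call the result $\ff'$. For $j\ge k$ we have $F'_j=E'_j\supset E_1$, so \eqref{eq:word} holds for these $j$. For $1\le j<k$, the faces $F'_j$ and $E'_j$ are the two faces strictly between $F'_{j-1}$ and $E'_{j+1}$. Starting from $F'_0\vee E_1=E_1'$, we obtain successively
\[
F'_j\vee E_1=F'_j\vee(F'_{j-1}\vee E_1)=F'_j\vee E'_j=E'_{j+1}.
\]
In particular $E_1\not\subset F'_j$, and \eqref{eq:word} holds for $j<k$ as well.

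\emph{Step 2.} Let $\fe\in\mathfrak F_v$ and $b\in\Sigma$ be independent and uniformly distributed. Let $\pi$ be the permutation with $b_{\pi(1)}<\dots<b_{\pi(d)}$, let $\beta\in\Delta$ be the increasing rearrangement of $b$, and put $\ff':=\omega_\pi(\fe)$. Since each $\omega_\pi$ is a bijection, $(\ff',\beta)$ is uniformly distributed on $\mathfrak F_v\times\Delta$.

Consider a source $(\ff,\alpha)$. For $t>0$ put $F(t):=F_{\#\{i:\alpha_i<t\}}$ and $F'(t):=F'_{\#\{i:\beta_i<t\}}$, and define
\[
a_i:=\int_0^\infty\one\{i\notin\chi_\fe(F(t))\}\,\mathrm dt.
\]
The vector $a$ depends only on the source and on $\fe$. By \eqref{eq:chi}, $|a|\le\int_0^\infty(d-\dim F(t))\,\mathrm dt=|\alpha|$.

A facet $G\ni v$ contains $F(t)$ if and only if $\alpha_{j(\ff,G)}\ge t$, and similarly for $F'(t)$. Hence, if $(\ff',\beta)$ lies in the shadow, every facet containing $F'(t)$ contains $F(t)$, which means that $F(t)\subset F'(t)$. By \eqref{eq:word} we then have
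\[
\chi_\fe(F(t))\subset\chi_\fe(F'(t))=\{i:b_i<t\}\qquad\text{for all }t>0,
\]
so that $b_i\le a_i$ for all $i$. Conditionally on $\fe$, Lemma \ref{lem:simplex} thus bounds the probability that $(\ff',\beta)$ lies in one of the shadows by $\psi(s)$.
\end{proof}

\section{Localisation of the convex hull}\label{sec:local}

\subsection{Set-up and cells}

Put $L:=\log n$. Let $\mu$ be $n$ times Lebesgue measure on $P$, and call $\mu(A)$ the \emph{mass} of $A$. Let $\eta$ be a Poisson process with intensity $\mu$. We write $W$ for the analogue of $W_n$ for $\conv\eta$, and $N:=f_0(\conv\eta)$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $P$ and may change from line to line. We always assume that $n$ is large.

For each facet $G$, fix an affine function $\ell_G$ that vanishes on $G$ and is positive on $\inte P$. For $x\in\inte P$ define a metric and a norm by
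\[
\rho(x,x'):=\max_G\Big|\log\frac{\ell_G(x')}{\ell_G(x)}\Big|,\qquad
\|x'-x\|_x:=\max_G\frac{|\ell_G(x')-\ell_G(x)|}{\ell_G(x)}.
\]
The closed $\rho$-balls $B(x,r)$ are convex. If $M_x$ is the unit ball of $\|\cdot\|_x$, then $x+M_x=P\cap(2x-P)$ is the Macbeath region at $x$. We have
\begin{align}
\vol M_{x'}&\le a^d\vol M_x&&\text{if }\ell_G(x')\le a\,\ell_G(x)\text{ for all }G,\label{eq:M1}\\
\vol M_{(x+x')/2}&\ge c\,\|x'-x\|_x\vol M_x&&\text{for all }x'\in P.\label{eq:M2}
\end{align}
The first inequality holds because $M_{x'}\subset aM_x$. For the second, note that $2M_{(x+x')/2}$ contains $M_x$ and $\pm(x'-x)$. It thus has a chord at least $\|x'-x\|_x$ times as long as any parallel chord of $M_x$, and so has volume at least $\|x'-x\|_x\vol(M_x)/d$.

Choose a point $o_F$ in the relative interior of each face $F$, including $P$. The simplices $S_\ff:=\conv\{o_{F_0},\dots,o_{F_d}\}$ triangulate $P$. On $S_\ff$ we use the coordinates
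\[
x=o_{F_0}+\sum_{j=1}^dy_j(o_{F_j}-o_{F_{j-1}}),\qquad 1=:y_0\ge y_1\ge\dots\ge y_d\ge y_{d+1}:=0.
\]
Then $\mu(\mathrm dx)=nc_\ff\,\mathrm dy$ for a constant $c_\ff>0$. We put
\[
\tau_j:=-\log y_j,\qquad w:=(\tau_{j+1}-\tau_j)_{j=1}^{d-1},\qquad p:=nc_\ff\,y_1\cdots y_d,\qquad h:=-\log p.
\]
In these terms $\mu(\mathrm dx)=d^{-1}\mathrm dp\,\mathrm dw$ and $\tau_1+\dots+\tau_d=L+h+\log c_\ff$. Since $\ell_G=\sum_{i\ge j(\ff,G)}(y_i-y_{i+1})\ell_G(o_{F_i})$ with positive values $\ell_G(o_{F_i})$,
\begin{equation}\label{eq:ell}
\ell_G\asymp y_{j(\ff,G)}\qquad\text{on }S_\ff.
\end{equation}
Each $j\in\{1,\dots,d\}$ equals $j(\ff,G)$ for some $G$, and for such a facet $\ell_G$ is a linear form in $y_j,\dots,y_d$ in which $y_j$ has a non-zero coefficient. This triangular structure gives $\|x'-x\|_x\asymp\max_j|y_j(x')-y_j(x)|/y_j(x)$. Consequently, for $x,x'\in S_\ff\cap\inte P$,
\begin{equation}\label{eq:compare}
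p(x)\asymp n\vol M_x,\qquad\rho(x,x')=\max_j|\tau_j(x)-\tau_j(x')|+O(1).
\end{equation}

A \emph{cell} is a set $\{x\in S_\ff:\delta_0k_j\le\tau_j\le\delta_0(k_j+1)\text{ for all }j\}$ with integers $0\le k_1\le\dots\le k_d$. We fix $\delta_0>0$ so small that all cells have $\rho$-diameter at most $1/4$. The cells tile $\inte P$, and each fills at least the proportion $1/d!$ of a box in the coordinates $y$. Hence $\mu(Q)\asymp p(x)$ for $x$ in a cell $Q$. By \eqref{eq:compare}, a ball of radius $r\ge1$ meets $O(r^d)$ cells. Counting the possible $(k_1,\dots,k_d)$ gives
\begin{equation}\label{eq:count}
\#\{Q:e^k\le\mu(Q)<e^{k+1}\}\le C(L+|k|)^{d-1},\qquad k\in\ZZ.
\end{equation}
A cell is \emph{empty} if its interior contains no point of $\eta$.

\begin{lemma}[Half-spaces contain cells]\label{lem:half}
Every closed half-space $H$ containing $x\in\inte P$ contains a cell $Q\subset B(x,1)$. This cell satisfies $\mu(Q)\asymp p(x)$.
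\end{lemma}
\begin{proof}
Let $x'$ be a point of $x+\frac12M_x$ that lies deepest in $H$. By the symmetry of $M_x$ we have $x'+\frac12M_x\subset H$. Since $\frac12\le\ell_G(x')/\ell_G(x)\le\frac32$ and $\frac32(e^{1/4}-1)<\frac12$, the set $x'+\frac12M_x$ contains $B(x',1/4)$. Any cell containing $x'$ has the required properties, by $\log2+\frac14<1$ and \eqref{eq:M1}.
\end{proof}

\subsection{Exponential moments and de-Poissonisation}

Call a cell $Q$ \emph{exposed} if some cell in the closed $1$-neighbourhood of $Q$ is empty. This has probability at most $Ce^{-c\mu(Q)}$. By Lemma \ref{lem:half}, every cell that is not contained in the interior of $\conv\eta$ is exposed. Define
\[
Z_Q:=\begin{cases}\#(\eta\cap Q),&\mu(Q)\le1,\\ \one\{Q\text{ is exposed}\}\,f_0(\conv(\eta\cap Q)),&\mu(Q)>1.\end{cases}
\]
Then $Q$ contains at most $Z_Q$ vertices of $\conv\eta$.

\begin{lemma}[Exponential moments]\label{lem:exp}
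For each $\vartheta>0$ we have
\[
\EE e^{\vartheta Z_Q}-1\le C_\vartheta\,\mu(Q)e^{-c\mu(Q)}\qquad\text{and}\qquad\log\EE e^{\vartheta N}\le C_\vartheta L^{d-1}.
\]
Every fixed moment of $W$ is bounded by a power of $L$.
\end{lemma}
\begin{proof}
The first bound is clear if $\mu(Q)\le1$. Otherwise, divide the box of $Q$ into $m^d$ congruent boxes. The boundary of a convex set meets $O(m^{d-1})$ of them. So $f_0(\conv(\eta\cap Q))$ is at most the maximum of $2^{m^d}$ Poisson variables with means at most $C\mu(Q)/m$, and
\[
\EE e^{2\vartheta f_0(\conv(\eta\cap Q))}\le2^{m^d}\exp\big(Ce^{2\vartheta}\mu(Q)/m\big).
\]
Choose $m$ large in terms of $\vartheta$ and apply the Cauchy--Schwarz inequality.

The cells can be divided into a bounded number $\kappa$ of classes within each of which the $Z_Q$ are independent. By H\"older's inequality, for any functions $g_Q\ge0$,
\begin{equation}\label{eq:Holder}
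\log\EE\exp\Big(\sum_Qg_Q(Z_Q)\Big)\le\sum_Q\big(\EE e^{\kappa g_Q(Z_Q)}-1\big).
\end{equation}
Together with \eqref{eq:count}, this gives the bound for $N$. The face numbers are at most $N^d$. The missed mass is at most $\sum_Q\mu(Q)\one\{Q\text{ is exposed}\}$, whose moments are bounded by Minkowski's inequality and \eqref{eq:count}.
\end{proof}

\begin{lemma}[De-Poissonisation]\label{lem:depo}
Uniformly over measurable sets $\mathcal A$ of polytopes,
\[
\PP(P_n\in\mathcal A)=(1+O(n^{-1/2}))\,\PP(\conv\eta\in\mathcal A)+O(e^{-L^d/2}).
\]
Moreover, $\EE W=e_n+o(1)$ and $\var W=\sigma_n^2+o(1)$.
\end{lemma}
\begin{proof}
The function $\vol M_x$ is continuous and tends to zero at $\partial P$. So a closed half-space containing a point with $n\vol M_x>C'L^d$ also contains one with $n\vol M_x=C'L^d$. For suitable constants $C'$ and $C''$, Lemma \ref{lem:half} shows that it then contains a cell with mass in $[L^d,C''L^d]$. Let $V$ be the union of all cells of mass at most $C''L^d$, where $C''$ is so large that $V\supset\{n\vol M_x\le C'L^d\}$. By \eqref{eq:count}, $\mu(V)=O(L^{2d-1})$.

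Consider the event that $V$ contains at most $L^{2d}$ sample points and that all cells with mass in $[L^d,C''L^d]$ are occupied. In both models it fails with probability at most $e^{-L^d/2}$. On this event, the hull of the sample is the hull of its points in $V$. The binomial and Poisson probabilities of having $k\le L^{2d}$ points in $V$ have ratio $1+O(L^{4d}/n)$, and given $k$ these points are independent and uniform in both models. This proves the first claim. The same comparison applies to the first two moments, where we use $W_n\le n^d$ and Lemma \ref{lem:exp} on the exceptional event.
\end{proof}

All probabilities in Section \ref{sec:appl} will be at least $e^{-O(L^{d-1})}$. We may therefore work with $\eta$ from now on.

\subsection{Local scores}

Let $R$ be an integer with $R_0\le R\le L$, where $R_0=R_0(P)$ is large. Our constants do not depend on $R$. Put $\lambda:=2d+2$. A point $x$ is \emph{low} if $p(x)<e^{-R}$, and \emph{shallow} if $e^{-R}\le p(x)\le R^{d+3}$. A cell is \emph{heavy} if its mass is at least $R^{d+2}$. Heavy cells contain no low points. By \eqref{eq:count},
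\begin{equation}\label{eq:lowmass}
\mu(\{x\text{ low}\})\le CL^{d-1}e^{-R},\qquad\sum_{Q\text{ heavy}}e^{-\mu(Q)}\le CL^{d-1}e^{-R^{d+2}/2}.
\end{equation}

A \emph{site} is a pair $i=(\ff,k)$ with $k\in\ZZ^{d-1}$ for which the set
\[
U_i:=\{x\in S_\ff:x\text{ is shallow},\ w(x)\in k+[0,1)^{d-1}\}
\]
is non-empty. This set has mass at most $R^{d+3}$ and $\rho$-diameter $O(R)$. The map $\beta\mapsto(\beta_{j+1}-\beta_j)_j$ is an affine bijection from $\Delta$ onto the simplex
\[
D:=\Big\{w\in[0,\infty)^{d-1}:\sum_j(d-j)w_j\le1\Big\},
\]
whose volume we denote by $|D|$. The identity $\sum_j\tau_j=d\tau_1+\sum_j(d-j)w_j$ shows that $k$ is within distance $O(R)$ of $LD$. We call $i$ a \emph{bulk site} if $k+[-C_1R,C_1R]^{d-1}\subset LD$. Here $C_1=C_1(d)$ is so large that $\tau_1>3\lambda R$ and all $w_j>5\lambda R$ on $U_i$.

Each flag has $|D|L^{d-1}+O(RL^{d-2})$ bulk sites and $O(RL^{d-2})$ other sites. Sites that are not in the bulk lie within distance $O(R)$ of one of $d$ hyperplanes. So \eqref{eq:compare} gives, for $r\ge R$:
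\begin{equation}\label{eq:sites}
\text{a ball of radius $r$ meets $O(r^{d-1})$ sets $U_i$, of which $O(Rr^{d-2})$ are not in the bulk.}
\end{equation}
The \emph{tile} of a bulk site $(\ff,k)$ is the set of all $(\ff,\beta)$ with $\beta\in\Delta$ and $L(\beta_{j+1}-\beta_j)_j\in k+[0,1)^{d-1}$. It occupies the proportion $1/(|D|L^{d-1})$ of $\{\ff\}\times\Delta$, and
\begin{equation}\label{eq:tile}
\tau_j(x)=L\beta_j+O(R)\qquad\text{for $x\in U_i$ and $(\ff,\beta)$ in the tile of $i$.}
\end{equation}

For $x\in U_i$, let $A_x$ be the box $\{|\tau_j-\tau_j(x)|\le2\lambda R\text{ for all }j\}$ if $i$ is a bulk site, and let $A_x:=B(x,\lambda R)$ otherwise. The box lies in the interior of $S_\ff$. By \eqref{eq:compare} and the convexity of balls, in both cases
\[
B(x,\lambda R)\subset A_x\subset B(x,3\lambda R).
\]
Let $\eta_x$ consist of $x$ and of all points of $\eta\cap A_x$ that are not low.

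If $W$ is the number of $j$-faces, let $\xi(x,\omega)$ be $1/(j+1)$ times the number of $(j+1)$-element sets containing $x$ of the form $\omega\cap H$, where $H$ is a closed half-space whose interior misses the finite set $\omega$. In this case let $\nu$ be the counting measure of $\eta$. If $W$ is the missed mass, use the same $\xi$ with $j=0$ and let $\nu:=\mu$. In both cases $W=\int\xi(x,\eta\cup\{x\})\,\nu(\mathrm dx)$ almost surely. The local scores are
\[
\widehat Y_i:=\int_{U_i}\xi(x,\eta_x)\,\nu(\mathrm dx),\qquad Y_i:=\min\{\widehat Y_i,R^{2d^2+3d}\}.
\]
They are independent of the low points of $\eta$. By \eqref{eq:sites}, they have a dependency graph of degree $O(R^{d-1})$.

In the coordinates $(nc_\ff)^{1/d}y$, the bulk scores of a flag are functions of a unit Poisson process in the orthant $(0,\infty)^d$, and these functions depend neither on $P$ nor on $n$. Diagonal maps of determinant one preserve this process, the function $p$, the boxes and the scores, and they act on $w$ by arbitrary translations. Hence \emph{the bulk scores of the $T$ flags are restrictions of independent copies of one stationary random field on $\ZZ^{d-1}$, which depends only on $d$, $R$ and the functional.}

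A shallow point $x$ is \emph{regular} if no heavy cell contained in $B(x,\lambda R)$ is empty. We also put
\[
K_x:=\{q\in P:\|q-x\|_x\le e^{2R}\}.
\]

\begin{lemma}[Localisation]\label{lem:local}
Let $x$ be shallow.
\begin{itemize}
\item[(a)] If $q\in K_x\cap\inte P$, then $\rho(x,q)\le\lambda\max\{R,h(q)\}$.
\item[(b)] If $x$ is regular and $H\ni x$ is a closed half-space whose interior misses $\eta_x$, then $H\cap P\subset K_x$.
\item[(c)] If $x$ is regular and $K_x$ contains no low point of $\eta$, then $\xi(x,\eta_x)=\xi(x,\eta\cup\{x\})$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\ell_G(q)\le(1+e^{2R})\ell_G(x)$ for all $G$. By \eqref{eq:M2} and \eqref{eq:M1},
\[
c\,\|x-q\|_q\vol M_q\le\vol M_{(x+q)/2}\le(1+e^{2R})^d\vol M_x.
\]
Hence $\ell_G(x)/\ell_G(q)\le1+Ce^{2dR}R^{d+3}e^{h(q)}$ for all $G$, and the claim follows.

(b) Otherwise $H\cap P$ contains a point $q$ with $\|q-x\|_x=e^{2R}$. The midpoint $x'=(x+q)/2$ lies in $H\cap B(x,2R)$, and $p(x')\ge ce^{2R}p(x)\ge ce^R$ by \eqref{eq:M2}. By Lemma \ref{lem:half}, $H$ contains a heavy cell lying in $B(x,2R+1)$. Since $x$ is regular, the interior of this cell contains a point of $\eta_x$. This is a contradiction.

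(c) By (a) and (b), a half-space as in (b) meets $\eta\cup\{x\}$ only in points of $\eta_x$. So the same half-spaces and the same sets are counted on both sides.
\end{proof}

\section{Probabilistic applications}\label{sec:appl}

\subsection{Common starting point}

In this subsection and the next, we take $R:=\lceil(\log L)^2\rceil$. Thus $R^C$ is smaller than every positive power of $L$, and $e^{-R}$ is smaller than every negative power of $L$. Put
\[
W^R:=\sum_iY_i,\qquad X:=\EE W^R-W^R.
\]
Let $\mathcal G$ be the event that no heavy cell is empty and that each $U_i$ contains at most $R^{d+4}$ points of $\eta$. It does not depend on the low points. By \eqref{eq:lowmass} and the Poisson tail bound, the probabilities of the events excluded by $\mathcal G$ add up to at most $CL^{d-1}e^{-R}$.

On $\mathcal G$ every shallow point is regular. Moreover, by Lemma \ref{lem:half}, every point that is not interior to the hull of the non-low points of $\eta$ is low or shallow. By Lemma \ref{lem:local}, it follows that on $\mathcal G$
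\begin{equation}\label{eq:faces}
\text{each vertex of a face through a shallow point $x$ is low, or is shallow and lies in $B(x,\lambda R)$.}
\end{equation}
This applies to the faces of both $\conv\eta_x$ and $\conv\eta$. By \eqref{eq:sites}, the ball contains at most $R^{2d+4}$ shallow points of $\eta$. Thus $\widehat Y_i\le R^{d+4}R^{(2d+4)(d-1)}$, that is, $\widehat Y_i=Y_i$ on $\mathcal G$.

\begin{lemma}[The localised functional]\label{lem:start}
\begin{itemize}
\item[(a)] We have $\EE W^R=e_n+o(1)$ and $\var W^R=\sigma_n^2+o(1)$. Every bulk site satisfies $\EE Y_i\sim e_n/(T|D|L^{d-1})\asymp1$.
\item[(b)] Let $\Lambda(\vartheta):=\log\EE e^{\vartheta X}$. Uniformly for $0<\vartheta\le L^{-1/4}$,
\[
\Lambda(\vartheta)\sim\vartheta^2\sigma_n^2/2,\qquad\Lambda'(\vartheta)\sim\vartheta\sigma_n^2,\qquad\Lambda''(\vartheta)\sim\sigma_n^2.
\]
\item[(c)] Fix $\eps,K>0$. For large $n$, every $t>0$ and every set $\mathcal I$ of at most $Kt$ sites,
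\[
\PP\Big(\Big|\sum_{i\in\mathcal I}(Y_i-\EE Y_i)\Big|>\eps t\Big)\le2\exp(-t/R^C).
\]
\end{itemize}
\end{lemma}
\begin{proof}
If $\mathcal G$ occurs and $\eta$ has no low point, Lemma \ref{lem:local}(c) gives $|W-W^R|\le\mu(\{x\text{ low}\})=O(L^{d-1}e^{-R})$. The complementary event has probability $O(L^{d-1}e^{-R})$, and the moments of $W$ and $W^R$ are bounded by powers of $L$. Together with Lemma \ref{lem:depo}, this gives the mean and the variance. All bulk sites have the same mean, and the other sites contribute $O(R^CL^{d-2})$. In view of \eqref{eq:order}, this proves (a).

We use the following bound from \cite[Chapter 9]{FMN}. If $m$ random variables are bounded in absolute value by $A$ and have a dependency graph with maximal degree less than $\Theta$, then the $r$-th cumulant of their sum is at most $2^{r-1}r^{r-2}m\Theta^{r-1}A^r$ in absolute value. For $m$ of the $Y_i$, this is at most $r!\,mR^{Cr}$. Summing the cumulant series and its first two derivatives, with $m=O(L^{d-1})$, yields (b). Similarly, the logarithmic moment generating function of the sum in (c) is at most $\vartheta^2KtR^{C}$ for $|\vartheta|\le R^{-C}$. Chernoff's bound with $|\vartheta|=R^{-C-1}$ yields (c), with a larger $C$.
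\end{proof}

\subsection{The lower tail}

For $0\le t\le e_n$ define
\[
\Gamma_n(t):=\min_{0\le u\le t}\Big\{\frac{(t-u)^2}{2\sigma_n^2}+J_P\Big(\frac u{e_n}\Big)\log n\Big\}.
\]

\begin{theorem}[Lower tail on all scales]\label{thm:lower}
Let $P$ be a $d$-dimensional polytope of volume one, $d\ge3$, and let $W_n$ be a face number of $P_n$ or $n\vol(P\setminus P_n)$. If $t_n/\sigma_n\to\infty$ and $\limsup t_n/e_n<1$, then
\[
\log\PP(W_n\le e_n-t_n)=-(1+o(1))\,\Gamma_n(t_n).
\]
\end{theorem}
\begin{proof}
Write $t:=t_n$, $\sigma:=\sigma_n$ and $h_*:=t^{1/(d-1)}$. By \eqref{eq:order} and Lemma \ref{lem:J},
\begin{equation}\label{eq:scales}
cL^{1/2}\le h_*\le CL,\qquad\Gamma_n(t)\le Ch_*,\qquad\Gamma_n(t)\to\infty.
\end{equation}
Since $d\ge3$, we have $h_*=o(t/R^C)$ and $R^Ch_*^{d-2}=o(t)$ for every fixed $C$.

By Lemma \ref{lem:J}, $J_P((1+\eps)\theta)/J_P(\theta)\to1$ as $\eps\to0$, uniformly for $\theta>0$ bounded away from $1$. Rescaling the minimiser shows that $\Gamma_n((1\pm\eps)t)/\Gamma_n(t)\to1$ as $\eps\to0$, uniformly in large $n$. So we may fix a small $\eps>0$ and allow errors of size $O(\eps t)$ in $t$.

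\medskip
\emph{Low points and their shadows.} A low point $q$ \emph{spoils} the site $i$ if $q\in K_x$ for some $x\in U_i$. By Lemma \ref{lem:local}(a) and \eqref{eq:sites},
\begin{equation}\label{eq:spoil}
\text{$q$ spoils $O(h(q)^{d-1})$ sites, of which $O(R\,h(q)^{d-2})$ are not in the bulk.}
\end{equation}
Suppose that $q\in S_\ff$ spoils a bulk site of the flag $\ff'\in\mathfrak F_v$. Then $\ell_G(q)\le(1+e^{2R})\ell_G(x)$ for some $x$ in that site and all $G$. For $G\ni v$, the right-hand side is $O(e^{-R})$, because $\tau_1(x)>3\lambda R$. By \eqref{eq:ell}, all these facets contain $F_0$, so $\ff\in\mathfrak F_v$. Taking logarithms and using \eqref{eq:ell} and \eqref{eq:tile}, we find that the tile of the site lies in the shadow of the source
\begin{equation}\label{eq:source}
\Big(\ff,\ \Big(\frac{\tau_j(q)+CR}{L}\Big)_{j=1}^d\Big),\qquad\text{whose cost is }\ \frac{h(q)+O(R)}{L}.
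\end{equation}

\medskip
\emph{Upper bound.} Let $\Xi$ be the sum of $h(q)$ over all low points $q\in\eta$. It is independent of the $Y_i$. By \eqref{eq:count},
\[
\log\EE e^{(1-\eps)\Xi}\le\int_{\{h>R\}}e^{(1-\eps)h}\,\mathrm d\mu\le C\sum_{k\ge R}(L+k)^{d-1}e^{-\eps k}\longrightarrow0.
\]
Therefore
\begin{equation}\label{eq:Xi}
\PP(\Xi\ge g)\le2e^{-(1-\eps)g}\qquad\text{for all }g\ge0.
\end{equation}
Fix $K$ so large that $Kh_*\ge2\Gamma_n(t)$. Events of probability $O(e^{-Kh_*/2})$ can be discarded, so we assume that $\Xi\le Kh_*$.

By Lemma \ref{lem:local}(c), $W$ is at least the sum of the $Y_i$ over those sites that are not spoiled by a point of $\eta$ and for which all points of $U_i$ are regular. We estimate the sum over the remaining sites.

Each empty heavy cell destroys regularity in $O(R^{d-1})$ sites, and hence accounts for at most $R^C$. The cells are independent, so by \eqref{eq:lowmass} the number $N_0$ of empty heavy cells satisfies $\EE e^{N_0}\le2$. Thus the loss from irregular points exceeds $\eps t$ with probability at most $2e^{-\eps t/R^C}$, which can be discarded.

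Now condition on the low points, and let $\mathcal I$ be the set of sites they spoil. By \eqref{eq:spoil}, $\#\mathcal I\le C\,\Xi^{d-1}\le CK^{d-1}t$. By Lemma \ref{lem:start}(c), we may replace $\sum_{i\in\mathcal I}Y_i$ by $\sum_{i\in\mathcal I}\EE Y_i$, at the price of $\eps t$.

Let $\delta>0$. By \eqref{eq:spoil} and Lemma \ref{lem:start}(a), a low point with $h=h(q)\le\delta h_*$ contributes at most
\[
Ch^{d-1}+R^Ch^{d-2}\le2C(\delta h_*)^{d-2}\,h
\]
to this sum of means. Together these points contribute at most $2CK\delta^{d-2}t$, which is at most $\eps t$ if $\delta$ is small.

There are at most $K/\delta$ other low points. The sites outside the bulk that they spoil contribute $O(R^Ch_*^{d-2})=o(t)$. Their sources \eqref{eq:source} have total cost at most $(1+\eps)\Xi/L$. Applying Theorem \ref{thm:cover} at each vertex, we see that the tiles of the bulk sites they spoil occupy at most the proportion $\Phi((1+\eps)\Xi/L)$ of $\bigcup_v\mathfrak F_v\times\Delta$. By Lemma \ref{lem:start}(a), these sites contribute at most $(1+o(1))u(\Xi)$, where
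\[
u(\Xi):=e_n\Phi\big((1+\eps)\Xi/L\big)=O(K^{d-1}t).
\]
Altogether, outside the discarded events,
\[
W\ge e_n-X-u(\Xi)-4\eps t.
\]

Put $t':=(1-5\eps)t$. Suppose that $W\le e_n-t$. Then either $u(\Xi)\ge t'$, or there is an integer multiple $u\in[0,t')$ of $\eps t$ with $u(\Xi)\ge u$ and $X\ge t'-u$. The inequality $u(\Xi)\ge u$ implies $\Xi\ge LJ_P(u/e_n)/(1+\eps)$. Moreover, for all $z\ge0$,
\[
\PP(X\ge z)\le\exp\Big(-(1-\eps)\frac{z^2}{2\sigma^2}\Big)+e^{-Kh_*}.
\]
For $z^2\le4Kh_*\sigma^2$ this is Chernoff's bound with $\vartheta=z/\sigma^2=O(L^{-1/2})$ and Lemma \ref{lem:start}(b). For larger $z$ it follows by monotonicity. Using \eqref{eq:Xi} and the independence of $X$ and $\Xi$, and summing over the $O(1/\eps)$ values of $u$, we obtain
\[
\PP(W\le e_n-t)\le C_\eps\,e^{-(1-2\eps)\Gamma_n(t')}+C_\eps\,e^{-Kh_*/2}.
\]
This proves the upper bound.

\medskip
\emph{Lower bound.} Now put $t':=(1+5\eps)t$. Let $u$ attain the minimum in $\Gamma_n(t')$, put $z:=t'-u$, and let $(s_v)$ attain the minimum in $J_P(u/e_n)$. Then $Ls_v\le Ch_*$. Call $v$ \emph{active} if $Ls_v\ge\delta h_*$. Since $\psi(s)\le s^{d-1}$, for small $\delta>0$ we have
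\begin{equation}\label{eq:active}
e_n\sum_{v\text{ active}}\frac{T_v}{T}\psi(s_v)\ge u-\eps t.
\end{equation}

For active $v$ put $a_v:=(1+s_v)/d$. In one flag simplex at $v$, choose a cell $Q_v$ containing the point with $y_1=\dots=y_d=n^{-a_v}$. It consists of low points and has mass of order $n^{-s_v}$. Let $\mathcal P$ be the event that $\eta$ has exactly one point $q_v$ in each $Q_v$ and no other low point. By \eqref{eq:lowmass},
\begin{equation}\label{eq:plant}
\PP(\mathcal P)\ge c\,n^{-J_P(u/e_n)}.
\end{equation}

Call a bulk site \emph{hidden} if, for some active $v$, its flag belongs to $\mathfrak F_v$ and its tile lies in $\{\beta_d\le a_v-C_2R/L\}$. If the constant $C_2$ is large, then \eqref{eq:ell} and \eqref{eq:tile} give
\begin{equation}\label{eq:dominate}
\ell_G(q_v)<\ell_G(x)\qquad\text{for all $G\ni v$ and all $x$ in such a site.}
\end{equation}
We claim that on $\mathcal G\cap\mathcal P$ each such $x$ is interior to $\conv\eta$. Otherwise there is a half-space $H=\{\varphi\le\varphi(x)\}$ whose interior misses $\eta$, where $\varphi$ is affine and $\min_P\varphi=0$. The minimum is attained at a vertex $v'$ of $P$, and $v'\in K_x$ by Lemma \ref{lem:local}(b). For $G\ni v$ this gives $\ell_G(v')=O(e^{-R})$, and hence $\ell_G(v')=0$. Thus $v'=v$. By Farkas' lemma, $\varphi$ is a non-negative combination of the $\ell_G$ with $G\ni v$. Now \eqref{eq:dominate} yields $\varphi(q_v)<\varphi(x)$, which is a contradiction.

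A site that is spoiled by $q_v$ but is not hidden meets a ball of radius $O(h_*)$ around $q_v$. By \eqref{eq:source}, it either is not in the bulk or has its tile within distance $O(R/L)$ of the hyperplane $\{\beta_d=a_v\}$. So there are $O(Rh_*^{d-2})$ such sites. By \eqref{eq:faces}, each of them accounts for at most $R^C$ faces, or at most $R^C$ missed mass. By Lemma \ref{lem:local}(b), a face through some $q_v$ either has a vertex in one of these sites or is one of the $O(1)$ faces spanned by the $q_v$ alone. The low points have total mass $o(1)$. Applying Lemma \ref{lem:local}(c) to the unspoiled sites, we conclude that on $\mathcal G\cap\mathcal P$
\begin{equation}\label{eq:Wupper}
W\le W^R-\sum_{i\text{ hidden}}Y_i+o(t).
\end{equation}

The set $\{\beta\in\Delta:\beta_d\le a_v\}$ is convex, has diameter $O(h_*/L)$, and occupies the proportion $\psi(s_v)$ of $\Delta$. So the number of hidden sites at $v$ is $T_v\psi(s_v)|D|L^{d-1}+O(Rh_*^{d-2})$, which is $O(t)$. By \eqref{eq:active} and Lemma \ref{lem:start}, the event
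\[
\mathcal H:=\Big\{\sum_{i\text{ hidden}}Y_i\ge u-\tfrac52\eps t\Big\}
\]
fails with probability at most $2e^{-t/R^C}$.

It remains to produce the Gaussian part $z$ of the deviation. By \eqref{eq:scales}, $\vartheta:=z/\sigma^2=O(L^{-1/2})$. Let $\PP_\vartheta$ have density $e^{\vartheta X-\Lambda(\vartheta)}$ with respect to $\PP$. By Lemma \ref{lem:start}(b) and Chebyshev's inequality, the event $\mathcal X:=\{|X-z|\le\eps z+3\sigma\}$ satisfies $\PP_\vartheta(\mathcal X)\ge3/4$.

Let $E$ be one of the events excluded by $\mathcal G$. It is determined by $\eta$ in a set of diameter $O(R)$. So $W^R=W'+W''$, where $0\le W'\le R^C$ and $W''$ is independent of $E$. Hence
\[
\PP_\vartheta(E)\le\frac{\PP(E)\,\EE e^{-\vartheta W''}}{e^{-\vartheta R^C}\,\EE e^{-\vartheta W''}}\le2\,\PP(E).
\]
Summing over $E$ gives $\PP_\vartheta(\mathcal G)\to1$. Changing the measure back, we find that
\[
\PP(\mathcal G\cap\mathcal X)\ge\tfrac12\exp\big(\Lambda(\vartheta)-\vartheta((1+\eps)z+3\sigma)\big)\ge\tfrac12\exp\Big(-(1+3\eps)\frac{z^2}{2\sigma^2}-\frac{3z}{\sigma}\Big).
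\]
The right-hand side is at least $e^{-Ch_*}$, so intersecting with $\mathcal H$ costs at most a factor $2$. Also $z/\sigma\le\sqrt{2\Gamma_n(t')}=o(\Gamma_n(t'))$.

The event $\mathcal G\cap\mathcal X\cap\mathcal H$ is independent of $\mathcal P$. On the intersection of the two, \eqref{eq:Wupper} and $z\le2t$ give
\[
W\le e_n-(1-\eps)z-u+\tfrac52\eps t+o(t)\le e_n-t.
\]
Together with \eqref{eq:plant}, this shows that $\log\PP(W\le e_n-t)\ge-(1+3\eps+o(1))\Gamma_n(t')$. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{corollary}[The regimes of the lower tail]\label{cor:regimes}
Put $t_n^*:=(\log n)^{(d-1)^2/(2d-3)}$.
\begin{itemize}
\item[(a)] If $\sigma_n\ll t_n\ll t_n^*$, then $\log\PP(W_n\le e_n-t_n)\sim-t_n^2/(2\sigma_n^2)$.
\item[(b)] If $t_n^*\ll t_n\ll e_n$, then $\log\PP(W_n\le e_n-t_n)\sim-\big(Tt_n/(T_*e_n)\big)^{1/(d-1)}\log n$.
\item[(c)] For $\theta\in(0,1)$, we have $\PP(W_n\le(1-\theta)e_n)=n^{-J_P(\theta)+o(1)}$.
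\item[(d)] For each fixed $k\ge f_0(P)$, we have $\PP(f_0(P_n)\le k)=n^{-(d-1)f_0(P)+o(1)}$.
\end{itemize}
\end{corollary}
\begin{proof}
The two terms in $\Gamma_n$ have orders $(t-u)^2/L^{d-1}$ and $u^{1/(d-1)}$. If $t\ll t_n^*$, then $t^2/L^{d-1}\ll t^{1/(d-1)}$, and the minimiser satisfies $u=o(t)$. If $t\gg t_n^*$, it satisfies $u\sim t$. Parts (a)--(c) now follow from Lemma \ref{lem:J}.

The upper bound in (d) follows from (c) as $\theta\to1$. For the lower bound, require that $\eta$ has exactly one point within Euclidean distance $1/n$ of each vertex of $P$, and no other point within distance $1/n$ of $\partial P$. This has probability at least $cn^{-(d-1)f_0(P)}$, and all other points then lie in the hull of these $f_0(P)$ points.
\end{proof}

\begin{corollary}[Failure of log-concavity]\label{cor:PF}
For all sufficiently large $n$, the distribution of $f_0(P_n)$ is not log-concave. In particular, its generating polynomial has a non-real zero.
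\end{corollary}
\begin{proof}
A log-concave distribution on $\ZZ$ has a log-concave distribution function. If this held for infinitely many $n$, Theorem \ref{thm:lower} would imply that $J_P$ is convex on $(0,1)$. But $J_P$ is strictly concave near $0$ by Lemma \ref{lem:J}. The second claim follows from Newton's inequalities.
\end{proof}

\subsection{The upper tail}

\begin{theorem}[Upper tail of the number of vertices]\label{thm:upper}
For $d\ge3$ there is a convex function $I_d:\RR\to[0,\infty)$ that vanishes exactly on $(-\infty,1]$, satisfies $I_d(x)/x\to\infty$ as $x\to\infty$, and has the following property. For every $d$-dimensional polytope $P$ and every $x\in\RR$,
\[
\lim_{n\to\infty}\frac{1}{(\log n)^{d-1}}\log\PP\big(f_0(P_n)\ge x\,\EE f_0(P_n)\big)=-T(P)\,I_d(x).
\]
\end{theorem}
\begin{proof}
Here $W=N$, and we put $r_n:=TL^{d-1}$, so that $e_n\sim m_dr_n$. We now keep $R$ fixed as $n\to\infty$, and let $R\to\infty$ afterwards. Call a shallow point $x\in\eta$ a \emph{local vertex} if $\xi(x,\eta_x)=1$. Every shallow vertex of $\conv\eta$ is a local vertex. By Lemma \ref{lem:local}(c), every regular local vertex is a vertex on the event $\mathcal N$ that $\eta$ has no low point. A cell $Q$ contains at most $Z_Q$ local vertices. This follows from Lemma \ref{lem:half} as before, because the cells near a cell of mass greater than $1$ contain no low points.

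\medskip
\emph{Independent blocks.} Put $M:=R^{d+5}$ and partition $\ZZ^{d-1}$ into cubes of side $M$. In each flag, keep those cubes that consist of bulk sites. The \emph{core} of such a cube is the set of its sites at sup-distance more than $5\lambda R$ from its complement. The sums of the $\widehat Y_i$ over the cores are independent copies of a random variable $B_R$, whose law depends only on $d$ and $R$ and which has all exponential moments. There are $(1+o(1))|D|r_n/M^{d-1}$ cores. Let $S$ be the total of these sums, which is independent of $\mathcal N$. Define
\[
\Lambda_R(\vartheta):=\frac{|D|}{M^{d-1}}\log\EE e^{\vartheta B_R},\qquad I^{R}(x):=\sup_{\vartheta\ge0}\big(\vartheta m_dx-\Lambda_R(\vartheta)\big).
\]
Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} gives, for every $\eps>0$,
\begin{equation}\label{eq:Cramer}
-I^R(x+\eps)\le\liminf_{n\to\infty}\frac{\log\PP(S\ge xe_n)}{r_n}\le\limsup_{n\to\infty}\frac{\log\PP(S\ge xe_n)}{r_n}\le-I^R(x).
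\end{equation}

The bulk mean $\EE Y_i$ depends only on $d$ and $R$, and $\lceil(\log L)^2\rceil$ runs through all large integers as $n$ varies. So Lemma \ref{lem:start}(a) and \eqref{eq:BB} show that $|D|\,\EE Y_i\to m_d$ as $R\to\infty$. Since $\widehat Y_i\le\#(\eta\cap U_i)$, we also have $\EE\widehat Y_i-\EE Y_i\to0$. Consequently,
\begin{equation}\label{eq:mean}
\Lambda_R'(0)\to m_d\qquad\text{as }R\to\infty.
\end{equation}

\medskip
\emph{The error.} Let $\mathcal E_1$ count the points of $\eta$ that are low, or are shallow and lie outside the cores. With $N_0$ the number of empty heavy cells, put
\[
\mathcal E:=\mathcal E_1+\sum_{Q\text{ heavy}}Z_Q+\sum_QZ_Q\one\{Z_Q>R\}+CR^{d+1}N_0.
\]
Points with $p>R^{d+3}$ lie in heavy cells. Each irregular point lies in one of the $O(R^d)$ cells near some empty heavy cell, so the last two terms bound the number of irregular local vertices. Therefore
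\begin{equation}\label{eq:sandwich}
N\le S+\mathcal E,\qquad\text{and}\qquad N\ge S-\mathcal E\ \text{ on }\mathcal N.
\end{equation}

Fix $\vartheta>0$. For each of the four terms of $\mathcal E$, the logarithm of the exponential moment of order $\vartheta$ is at most $o_R(1)L^{d-1}$ for large $n$, where $o_R(1)\to0$ as $R\to\infty$. Indeed, $\mathcal E_1$ is Poisson with mean at most $C(e^{-R}+R^{d+4}/M)L^{d-1}+o(L^{d-1})$. For the second and third terms we use \eqref{eq:Holder}, Lemma \ref{lem:exp} and \eqref{eq:count}, together with
\[
\EE\big[e^{\vartheta Z_Q}\one\{Z_Q>R\}\big]\le2e^{-R}\big(\EE e^{(\vartheta+1)Z_Q}-1\big).
\]
For the last term, independence and \eqref{eq:lowmass} give the bound $CL^{d-1}\exp(C\vartheta R^{d+1}-R^{d+2}/2)$. By the inequalities of H\"older and Markov, for any $\eps,K>0$ and every sufficiently large $R$,
\begin{equation}\label{eq:superexp}
\PP(\mathcal E>\eps e_n)\le e^{-Kr_n}\qquad\text{for all large }n.
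\end{equation}

\medskip
\emph{Finiteness.} Let $\underline I(x)\le\overline I(x)$ be the lower and upper limits of $-r_n^{-1}\log\PP(N\ge xe_n)$. We show that $\overline I(x)<\infty$.

Fix $R$ and an integer $k\ge1$. In the orthant choose $k$ distinct points with $p=1$ and $w\in(0,1)^{d-1}$, and take their translates under the action of $\ZZ^{d-1}$. By the inequality of arithmetic and geometric means, the half-space $\{\sum_jy_j/y_j(x)\le d\}$ meets the orthant only in $x$ and in points with $p<p(x)$. So the chosen points have small disjoint neighbourhoods in $\{1/2<p<2\}$, arranged periodically, such that the half-space at any point of one neighbourhood misses all the others. Only finitely many neighbourhoods need to be checked here, since $\sum_jy_j/y_j(x)\to\infty$ as $w\to\infty$ in $\{p\ge1/2\}$.

Require that $\eta\cap\{p\le2\}$ consists of exactly one point in each of the $k$ neighbourhoods in each bulk site, and that no heavy cell is empty. By independence and \eqref{eq:count}, this has probability at least $e^{-C_kr_n}$. On this event all these points are regular local vertices and $\mathcal N$ occurs. Hence $N\ge(1-o(1))k|D|r_n$. As $k$ is arbitrary, $\overline I(x)<\infty$ for all $x$.

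\medskip
\emph{Conclusion.} By \eqref{eq:lowmass}, $\PP(\mathcal N)\ge\exp(-Ce^{-R}r_n)$. Combining \eqref{eq:Cramer}, \eqref{eq:sandwich} and \eqref{eq:superexp}, we find for given $x,\eps,K$ and all large $R$ that
\begin{align}
\underline I(x)&\ge\min\{I^R(x-\eps),K\},\label{eq:I1}\\
\overline I(x)&\le I^R(x+2\eps)+\eps\qquad\text{if the right-hand side is less than }K.\label{eq:I2}
\end{align}
Define $I_d:=\limsup_{R\to\infty}I^R$. This function is convex and depends only on $d$. Taking $K>\overline I(x)$ in \eqref{eq:I1} gives $I_d(x-\eps)\le\underline I(x)$. So $I_d$ is finite, and hence continuous. Then \eqref{eq:I2} gives $\overline I(x)\le I_d(x+2\eps)+\eps$. Letting $\eps\to0$, we obtain $\underline I=\overline I=I_d$.

The function $I^R$ vanishes exactly for $m_dx\le\Lambda_R'(0)$. By \eqref{eq:mean}, $I_d$ therefore vanishes on $(-\infty,1]$. For $x>1$, inequality \eqref{eq:I1} with $\eps=(x-1)/2$, $K=1$ and one large $R$ shows that $I_d(x)>0$. Finally, Lemma \ref{lem:exp} gives $I_d(x)\ge\vartheta m_dx-C_\vartheta$ for every $\vartheta>0$, so $I_d$ grows superlinearly.
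\end{proof}

\begin{corollary}[Two large deviation principles]\label{cor:LDP}
The random variables $f_0(P_n)/\EE f_0(P_n)$ satisfy a large deviation principle on $\RR$
\begin{itemize}
\item[(a)] with speed $\log n$ and good rate function equal to $J_P(1-x)$ on $[0,1]$ and to $+\infty$ elsewhere,
\item[(b)] with speed $(\log n)^{d-1}$ and good rate function equal to $T(P)I_d(x)$ on $[0,\infty)$ and to $+\infty$ elsewhere.
\end{itemize}
\end{corollary}
\begin{proof}
The upper bounds for closed sets follow from the tail estimates in Corollary \ref{cor:regimes}(c) and Theorem \ref{thm:upper}. Both $J_P$ and the restriction of $I_d$ to $[1,\infty)$ are continuous and strictly increasing. So the probability of an open interval in $(0,1)$ or in $(1,\infty)$ has the same logarithmic asymptotics as the tail at its endpoint nearest to $1$. This gives the lower bounds for open sets. In (b) we use that the probabilities of intervals in $(0,1)$ decay only polynomially in $n$, so that their rate at speed $(\log n)^{d-1}$ is zero.
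\end{proof}

\end{document}
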